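\documentclass{jps-cp}
\usepackage{amsmath}

\title{The $\eta$ makes the difference: from an unbound $0^{--}$ to a bound $1^{-+}$ three-body molecule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\inst{}

\abst{A $\bar D_sDK$ bound state with $J^{PC}=0^{--}$, the $X(4310)$, has been predicted using a weak, separately modeled $C$-dependent force. We show that the $DK$--$D_s\eta$ coupling behind the $D_{s0}^*(2317)$ already generates such a force, with no free parameter and as strong as the $\bar D_sK$ attraction. We then treat the resulting three-channel contact model by operator inequalities. In the flavor-symmetric limit, its chiral forces bind no $0^{--}$ state for any cutoff or mass ratio. With physical thresholds and the $\bar D_sK$ and $\bar D_sD$ couplings used to predict the $X(4310)$, there is no $0^{--}$ bound state at cutoffs of 1, 1.5, or 2~GeV. At 1~GeV the same Hamiltonian does bind a $0^{-+}$ state. Heavy quark spin symmetry then gives an exotic $1^{-+}$ molecule below 4428~MeV.}

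\kword{three-body hadronic molecules, $D_{s0}^*(2317)$, charge parity, $\eta$ exchange, exotic quantum numbers}

\begin{document}
\maketitle

\section{Motivation: Charge Parity in Three-Body Molecules}

If a hadron is a molecule of two others, the force that binds it should also be visible when a third hadron is added. The $D_{s0}^*(2317)$ is a natural place to test this idea, since the Weinberg--Tomozawa (WT) interaction generates it from the $DK$ and $D_s\eta$ channels~\cite{KL,Guo06}. The many three-body systems built on it are reviewed in Ref.~\cite{Review}.

The $\bar D_sDK$ system stands out because it can carry quantum numbers forbidden to charmonium. Wu, Liu, and Geng~\cite{Wu} predicted a $0^{--}$ state, the $X(4310)$, lying $21^{+24}_{-14}$~MeV below the three-body threshold. This is the main prediction presented in Ref.~\cite{Geng}. In that calculation the $C$-dependent force is a separate one-boson-exchange potential and contributes only 2--3~MeV. Pan, Liu, and Geng~\cite{Pan} replaced it by a contact term of free strength and also found it to be minor. More recently, Fu et al.~\cite{Fu} solved the Faddeev equations for $C=+1$, with no $D_s\eta$ channel and with a fitted three-body term. A new study of $D^*DK$ likewise absorbs the $\eta$ channels into a contact term~\cite{Asokan}.

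Two questions remain. First, the $DK$ potential behind the central value of Ref.~\cite{Wu} binds by 14~MeV instead of 45~MeV. The $X(4310)$ thus lies 24~MeV above the physical $\bar D_sD_{s0}^*$ threshold at 4286.15~MeV, while a true bound state must lie below it. Second, two successive two-body transitions,
\begin{equation}\label{chain}
\bar D_sDK\;\to\;\bar D_sD_s\eta\;\to\;D_s\bar D\bar K,
\end{equation}
already connect the system to its charge conjugate. The $C$-dependent force therefore cannot be chosen independently of the two-body input.

We address both questions by keeping all three channels of Eq.~(\ref{chain}) and the physical $D_{s0}^*$ pole. The exchange of an $\eta$ between pointlike $D_s^{(*)}$ and $D_{sJ}$ mesons is an old idea~\cite{Shen,KR}, as is $S$-wave pion or kaon exchange between heavy mesons of opposite parity~\cite{Close,SS}. What is new here is its exact treatment in the three-body problem, together with proofs of which states it binds. Our numerical bounds come from closed formulas involving only error functions and exponential integrals.

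\section{The $C$-Dependent Force from the $DK$--$D_s\eta$ Coupling}

We take $m_K=495.6$, $m_\eta=547.9$, $m_D=1867.2$, $m_{D_s}=1968.35$, and $m_{D_{s0}^*}=2317.8$~MeV. Let $\mu$ be the $DK$ reduced mass and $\gamma\mu$ that of $D_s\eta$, so that $\gamma=1.09435$. We measure momenta in units of $\Lambda/\sqrt2$ and energies in units of $\Lambda^2/4\mu$, and write $\int_k=\int d^3k/\pi^{3/2}$. A contact potential $C_ae^{-(k^2+k'^2)/\Lambda^2}$ then becomes $-l\,g(k)g(k')$, with
\begin{equation}\label{units}
g(k)=e^{-k^2/2},\qquad l=-0.31932\,(\Lambda/{\rm GeV})\,(C_a/{\rm fm}^2).
\end{equation}
The loop function is
\begin{equation}
G(z)=\int_k\frac{e^{-k^2}}{k^2+z}=\int_0^\infty\frac{e^{-zt}\,dt}{(1+t)^{3/2}}=2-2\sqrt{\pi z}\,e^z\,{\rm erfc}\sqrt z .
\end{equation}
At the $D_{s0}^*$ pole the two loops are $G_K=G(z_K)$ and $\gamma G_\eta=\gamma G(z_\eta)$. At $\Lambda=1$~GeV, $z_K=0.0705$ and $z_\eta=0.34022$, and both scale as $\Lambda^{-2}$. This regulator reproduces the single-channel couplings of Ref.~\cite{Wu}, namely $C_a=-2.44$, $-1.41$, and $-0.98$~fm$^2$ at $\Lambda=1$, 1.5, and 2~GeV.

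In the $(DK,D_s\eta)$ space, $l$ becomes a matrix $L(b)$, where $b$ is the distance of the pair energy below the $D_{s0}^*$ mass. We take
\begin{equation}\label{L}
L(b)^{-1}=(\lambda M)^{-1}+\zeta b\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
M=\begin{pmatrix}2&\sqrt3\\ \sqrt3&0\end{pmatrix}.
\end{equation}
Here $M$ is the WT matrix of Ref.~\cite{Wu}, up to the phase of the $\eta$ channel. For $\zeta>0$, $L$ is a constant plus the pole of a bare state above the $D_{s0}^*$. The physical mass fixes $\lambda$ through
\begin{equation}\label{pole}
2\lambda+3\lambda^2\gamma G_\eta=1/G_K .
\end{equation}
The energy derivative of the inverse $DK$ amplitude gives the channel probabilities,
\begin{equation}
P_K:P_\eta:P_{\rm bare}=|G_K'|:\rho\gamma|G_\eta'|:\zeta,\qquad \rho=3\gamma\lambda^2G_K^2 .
\end{equation}

We use the two coupled-channel scenarios tabulated in the Supplemental Material of Ref.~\cite{Wu}.
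\begin{itemize}
\item Set I is a pure molecule, with $\zeta=0$. The published couplings at the three cutoffs are $C_a=-1.84$, $-1.03$, and $-0.71$~fm$^2$.
\item Set II has $P_{\rm bare}=0.3$, with $C_a=-2.06$, $-1.12$, and $-0.75$~fm$^2$.
\end{itemize}
At 1~GeV we find $(P_K,P_\eta)=(0.895,0.105)$ and $(0.626,0.074)$, compared with the published $(0.90,0.10)$ and $(0.63,0.07)$. The $\bar D_sK$ and $\bar D_sD$ strengths $\lambda_2$ and $\lambda_3$ follow from the published $C_a$ and the ratio $1:0.5:0.1$ of Refs.~\cite{Wu,Geng}, which we use at all three cutoffs. The choice $\lambda_2=\lambda$, $\lambda_3=\lambda/5$ would be slightly less attractive, since Eq.~(\ref{pole}) corresponds to $C_a=-1.77$~fm$^2$ at 1~GeV.

Let $\mathbf p$ and $\mathbf q$ be the momenta of the charmed and anticharmed mesons in the center-of-mass frame. The kinetic energy is
\begin{equation}
T=p^2+q^2+2\beta\,\mathbf p\cdot\mathbf q=(\mathbf p+\beta\mathbf q)^2+\epsilon q^2,\qquad \epsilon=1-\beta^2,
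\end{equation}
in the kaon channels, and $T/\gamma$ in the $\eta$ channel. We use $\beta=0.79$ for all three ratios $m_{\rm heavy}/(m_{\rm heavy}+m_{\rm light})$, and the same reduced mass for $DK$ and $\bar D_sK$. Both replacements are accurate to about 1\%. The pair vertices act on functions of the spectator momentum as
\begin{equation}
\begin{gathered}
g_1F=g(\mathbf p+\beta\mathbf q)F(\mathbf q),\qquad g_2F=g(\mathbf q+\beta\mathbf p)F(\mathbf p),\\
g_3F=g\big(\tfrac12(\mathbf p-\mathbf q)\big)F(\mathbf p+\mathbf q).
\end{gathered}
\end{equation}

Let $\Pi$ interchange $\mathbf p$ and $\mathbf q$. An isoscalar state of charge parity $C$ has components $\psi$ in $\bar D_sDK$, $C\Pi\psi$ in $D_s\bar D\bar K$, and $\psi_\eta=C\Pi\psi_\eta$ in $D_s\bar D_s\eta$. Suppose it lies a distance $B$ below the $\bar D_sD_{s0}^*$ threshold, and put $z=z_K+B$ and $z'=z_\eta+\gamma B$. The Schr\"odinger equation is
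\begin{equation}\label{sch}
\begin{aligned}
(T+z)\psi&=g_1F+\lambda_2g_2g_2^\dagger\psi+\lambda_3g_3g_3^\dagger\psi,\\
(T+z')\psi_\eta&=\gamma(1+C\Pi)g_1F_\eta,\\
(F,F_\eta)^{\rm T}&=L(B+\epsilon q^2)\,(g_1^\dagger\psi,\,g_1^\dagger\psi_\eta)^{\rm T}.
\end{aligned}
\end{equation}
The second line gives $g_1^\dagger\psi_\eta=\Gamma_CF_\eta$, where
\begin{equation}
\Gamma_C=\gamma\,[G(z'+\epsilon q^2)+CZ(z')],\qquad Z(z)=g_2^\dagger(T+z)^{-1}g_1 .
\end{equation}
Inserting this into the third line and eliminating $F_\eta$, we obtain $H_C(B)\psi=0$ with
\begin{equation}\label{H}
\begin{aligned}
H_C(B)&=T+z-g_1\mathcal L_Cg_1^\dagger-\lambda_2g_2g_2^\dagger-\lambda_3g_3g_3^\dagger,\\
\mathcal L_C^{-1}&=\zeta(B+\epsilon q^2)+(2\lambda+3\lambda^2\Gamma_C)^{-1}.
\end{aligned}
\end{equation}
Equation~(\ref{H}) is exact. The term $CZ(z')$ is the $C$-dependent force, and it contains no new parameter.

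To first order, this force is a $\bar D_sD_{s0}^*$ potential $-C\rho P_KZ(z_\eta)/|G_K'|$. At 1~GeV its volume integral has magnitude 0.94~fm$^2$ for set~I and 0.66~fm$^2$ for set~II. The corresponding values for the $\bar D_sK$ attraction, $P_K|C_a|/2$, are 0.82 and 0.65~fm$^2$. By comparison, the $\eta$-exchange potential of Refs.~\cite{Wu,Geng} gives only 0.33~fm$^2$, even with its form factor removed and with $m^2=m_\eta^2-(m_{D_{s0}^*}-m_{D_s})^2$.

For $J^P=0^-$ all spectator functions are $S$ waves. On these,
\begin{equation}\label{Zt}
Z(z)=\int_0^\infty dt\,e^{-zt}Z_t,\qquad Z_t(\mathbf p,\mathbf q)=e^{-a_t(p^2+q^2)+2c_t\mathbf p\cdot\mathbf q},
\end{equation}
where $a_t=t+(1+\beta^2)/2$ and $c_t=\beta(1+t)$. We shall use two facts:
\begin{gather}
0\le Z_t\le(1+t)^{-3/2}e^{-\epsilon tq^2},\label{order}\\
\big\|e^{-ap^2-a'q^2+2c\,\mathbf p\cdot\mathbf q}\big\|=\big(\sqrt{aa'}+\sqrt{aa'-c^2}\big)^{-3/2}.\label{norm}
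\end{gather}
The lower bound in Eq.~(\ref{order}) holds because $e^{2c\,\mathbf p\cdot\mathbf q}$ is a positive-definite kernel. The upper bound holds because $Z_t=g_1^\dagger e^{-tT}\Pi g_1$ and $\Pi\le1$ commutes with $T$. For the operator norm in Eq.~(\ref{norm}), rescale $\mathbf p$ and $\mathbf q$ inversely so that $a=a'$. The kernel then has the nodeless eigenfunction $\exp(-\sqrt{a^2-c^2}\,q^2)$.

Since $Z\ge0$, we have $H_+(B)\le H_-(B)$. A $0^{--}$ bound state therefore requires a $0^{-+}$ state at least as deep, whatever $C$-independent force is added to Eq.~(\ref{H}).

Because $H_C(B)\ge H_C(0)+B$, there is no bound state if $H_C(0)\ge0$. Conversely, if $H_C(B)$ has a negative expectation value, the variational principle gives a state bound by more than $B$. Here we use that the $\bar D_sK$ and $\bar D_sD$ pairs are unbound, so the continuum starts at $B=0$. By the Birman--Schwinger principle~\cite{BS}, $H_C(B)\ge0$ holds if and only if the Faddeev form~\cite{Faddeev}
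\begin{equation}\label{Q}
Q_C=\langle F_1|\mathcal L_C^{-1}|F_1\rangle+\frac{\|F_2\|^2}{\lambda_2}+\frac{\|F_3\|^2}{\lambda_3}-\sum_{i,j}\langle F_i|g_i^\dagger(T+z)^{-1}g_j|F_j\rangle
\end{equation}
is nonnegative.

\section{Absence of a $0^{--}$ Bound State}

The mechanism is clearest when the $DK$ and $D_s\eta$ channels are degenerate.

\medskip\noindent\textbf{Result 1.} \emph{Let $\gamma=1$, $z_\eta=z_K$, $\lambda_2=\lambda$, and $\lambda_3=0$. Then there is no $0^{--}$ bound state, for any cutoff, two-body binding energy, mass ratio, or $\zeta\ge0$.}
\medskip

In this limit Eq.~(\ref{pole}) gives $3\lambda G_K=1$, so $x=3\lambda Z(z_K)$ satisfies $0\le x\le1$ by Eq.~(\ref{order}). At $B=0$ we use $G(z_K+\epsilon q^2)\le G_K$ and minimize over $F_2$:
\begin{equation}
\begin{aligned}
\lambda Q_-&\ge\Big\langle F_1\Big|\frac1{3-x}-\frac13\Big|F_1\Big\rangle+\frac23\|F_2\|^2-\frac23\langle F_2|x|F_1\rangle\\
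&\ge\Big\langle F_1\Big|\frac{x(1-x)(2-x)}{6(3-x)}\Big|F_1\Big\rangle\ge0 .
\end{aligned}
\end{equation}
This proves Result~1. The zero at $x=1$ corresponds to static heavy mesons at the same point, where the $\eta$ repulsion cancels the $\bar D_sK$ attraction exactly. At every nonzero separation the repulsion is the stronger of the two.

\subsection{Physical Thresholds and the $\bar D_sD$ Attraction}

In nature the $D_s\eta$ threshold lies 153~MeV above $DK$, which weakens the repulsion, and the $\bar D_sD$ force adds attraction. The conclusion nevertheless survives.

\medskip\noindent\textbf{Result 2.} \emph{For sets I and II and $\Lambda=1$, $1.5$, or $2$~GeV, there is no $0^{--}$ state below the $\bar D_sD_{s0}^*$ threshold. This remains true if $\lambda_2$ or $\lambda_3$ is reduced, or if any repulsive three-body force is added.}
\medskip

It suffices to show that $H_-(0)\ge0$. The proof has four steps and uses auxiliary constants $\nu$, $\xi$, and $\sigma$, listed in Table~\ref{tab1}. We also set $z_w=0.26\,({\rm GeV}/\Lambda)^2$ and $p_0^2=0.2\,({\rm GeV}/\Lambda)^2$, and write $\epsilon_j=\epsilon-j\nu$ and $e_n(x)=\int_0^\infty e^{-xt}(1+t)^{-n}dt$.

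\begin{table}[t]
\centering
\caption{Quantities in the proof of Result~2. No $0^{--}$ bound state exists when $U_1+U_2+U_3<1/\lambda_2$. The last two columns cover both sets, because they combine $\zeta=0$ with the larger couplings of set~II.}
\label{tab1}
\begin{tabular}{c|cccc}
\hline\hline
$\Lambda$ (GeV), set & 1, I & 1, II & 1.5, both & 2, both\\
\hline
$\rho$ & 0.4335 & 0.4335 & 0.4087 & 0.3950\\
$\zeta$ & 0 & 1.811 & 0 & 0\\
$\nu$ & 0.1176 & 0.132 & 0.1176 & 0.1176\\
$\xi$ & 0.13 & 0.19 & 0.13 & 0.13\\
$\sigma$ & 0.75 & 0.62 & 0.70 & 0.62\\
\hline
$d$ & 1.129 & 1.756 & 2.069 & 3.061\\
$h$ & 1.440 & 0.547 & 1.582 & 1.776\\
$k_0$ & 0.1835 & 0.2776 & 0.2197 & 0.2945\\
$S_1$ & 1.415 & 1.612 & 1.784 & 2.193\\
$S_2$ & 0.3603 & 0.4642 & 0.5161 & 0.7214\\
$k_1$ & 1.087 & 1.425 & 1.608 & 2.305\\
$\hat G(-p_0^2)$ & 1.855 & 1.848 & 1.980 & 2.047\\
\hline
$U_1$ & 1.226 & 0.963 & 1.124 & 1.276\\
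$U_2$ & 1.052 & 0.757 & 1.155 & 1.026\\
$U_3$ & 1.102 & 1.123 & 1.279 & 1.391\\
\hline
$U_1+U_2+U_3$ & 3.380 & 2.844 & 3.559 & 3.693\\
$1/\lambda_2$ & 3.404 & 3.040 & 3.728 & 4.176\\
\hline\hline
\end{tabular}
\end{table}

\emph{Step 1: removing the $\bar D_sD$ force.} The overlap of two radially decreasing functions is largest when their centers coincide. The Cauchy--Schwarz inequality at fixed $\mathbf p+\mathbf q$ therefore gives $g_3g_3^\dagger\le G(0)q^2=2q^2$. Since $\nu\ge2\lambda_3$, we can only lower $H_-$ by dropping $\lambda_3$ and replacing $T$ with $T-\nu q^2$. The same overlap property bounds the new $\bar D_sK$ loop by
\begin{equation}
\hat G(p^2)=\frac1{1-\nu}\,G\Big(\frac{z_K}{1-\nu}+\frac{\epsilon_1p^2}{(1-\nu)^2}\Big).
\end{equation}
Equation~(\ref{pole}) and the inequality $(1-x)^{-1}\ge1+x$ give
\begin{equation}\label{tangent}
\mathcal L_-^{-1}\ge G_K+\zeta\epsilon q^2+\rho\,[G_\eta-G(z_\eta+\epsilon q^2)+Z(z_\eta)].
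\end{equation}
It is thus enough to prove $\hat Q\ge0$, where
\begin{equation}\label{Qhat}
\begin{aligned}
\hat Q={}&\langle F_1|D+\rho Z(z_\eta)|F_1\rangle+\langle F_2|\lambda_2^{-1}-\hat G|F_2\rangle\\
&-2\int_0^\infty dt\,e^{-z_Kt}\langle F_2|Z_te^{\nu tq^2}|F_1\rangle,\\
D={}&G_K-G(z_K+\epsilon_1q^2)+\rho\,[G_\eta-G(z_\eta+\epsilon q^2)]+\zeta\epsilon q^2 .
\end{aligned}
\end{equation}

\emph{Step 2: balancing kaon exchange against $\eta$ exchange.} Split $e^{-z_Kt}=w+\omega$, with $w=\sigma e^{-z_wt}$ and $\omega\ge0$. Put $f_t=e^{\nu tq^2}-1$. Since $Z_t\ge0$, two applications of the Cauchy--Schwarz inequality give
\begin{equation}
\begin{aligned}
2w\langle F_2|Z_t(1+f_t)|F_1\rangle\le{}&\rho e^{-z_\eta t}\langle F_1|Z_t+\xi^{-1}f_tZ_tf_t|F_1\rangle\\
&+\frac{1+\xi}{\rho}\,w^2e^{z_\eta t}\langle F_2|Z_t|F_2\rangle .
\end{aligned}
\end{equation}
By Eq.~(\ref{order}), and with $E=k^2+z_\eta$,
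\begin{equation}
\int_0^\infty dt\,e^{-z_\eta t}f_tZ_tf_t\le\Delta\equiv\int_k\frac{2\nu^2q^4e^{-k^2}}{(E+\epsilon q^2)(E+\epsilon_1q^2)(E+\epsilon_2q^2)} .
\end{equation}
Define $\tilde D=D-\rho\Delta/\xi$. We claim that
\begin{equation}\label{claim}
G_\eta-G(z_\eta+\epsilon q^2)-\frac{\Delta}{\xi}\ge\int_k\frac{\epsilon q^2e^{-k^2}}{E(E+2q^2)} .
\end{equation}
With $y=q^2/E$, this holds at each $k$ if
\begin{equation}
(2-\epsilon)(1+\epsilon_1y)(1+\epsilon_2y)-\frac{2\nu^2}{\xi\epsilon}(1+2y)\ge0 .
\end{equation}
For the two pairs $(\nu,\xi)$ in Table~\ref{tab1}, the left side is $1.058-0.484y+0.0590y^2$ and $1.136-0.398y+0.0443y^2$. Both have negative discriminant, which proves Eq.~(\ref{claim}).

It follows that $\tilde D/q^2$ is bounded below by a positive superposition of functions $(1+sq^2)^{-1}$. Jensen's inequality in $s$ then gives
\begin{equation}\label{pade}
\begin{gathered}
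0<\frac1{\tilde D}\le\frac1{d\,q^2}+h,\\
d=\epsilon_1|G_K'|+\rho\epsilon|G_\eta'|+\zeta\epsilon,\qquad
h=\frac{\epsilon_1^2G_K''+2\rho\epsilon G_\eta''}{2d^2}.
\end{gathered}
\end{equation}
Let $R=\int_0^\infty dt\,\omega\,Z_te^{\nu tq^2}$ be the remaining kaon exchange, and let $\chi=(1+\xi)\sigma^2/\rho$. Minimizing over $F_1$, we obtain
\begin{equation}\label{reduced}
\hat Q\ge\big\langle F_2\big|\lambda_2^{-1}-\|Rq^{-1}\|^2/d-h\|R\|^2-\hat G-\chi Z(2z_w-z_\eta)\big|F_2\big\rangle .
\end{equation}

\emph{Step 3: bounding $R$.} For two values $t$ and $t'$, put $u=t+t'$ and
\begin{equation}
A=a_t+a_{t'},\qquad r_0^2=A(A-\nu u),\qquad r_\pm^2=r_0^2-(c_t\pm c_{t'})^2 .
\end{equation}
Then $r_0\ge\sqrt{1-\nu}\,u+1+\beta^2$. For our values of $\nu$ we also have
\begin{equation}
r_+^2=\epsilon_1u^2+[2\epsilon-\nu(1+\beta^2)]u+\epsilon^2\ge(\sqrt{\epsilon_1}\,u+\epsilon)^2 .
\end{equation}
With $n=\sqrt{1-\nu}+\sqrt{\epsilon_1}$ and $u_0=1.49$, these bounds give
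\begin{equation}\label{rr}
r_0+r_+\ge2+nu,\qquad A(r_0+r_+)\ge n(u+u_0)^2 .
\end{equation}
At $t=t'$, Eqs.~(\ref{norm}) and (\ref{rr}) yield $\|Z_te^{\nu tq^2}\|\le(1+nt)^{-3/2}$. Hence
\begin{equation}
\|R\|^2\le k_0\equiv\big[G(z_K/n)-\sigma G(z_w/n)\big]^2/n^2 .
\end{equation}

We bound $\|Rq^{-1}\|$ by its $S$-wave Hilbert--Schmidt norm. The angular average of $e^{2c\,\mathbf p\cdot\mathbf q}$ is $\sinh(2cpq)/(2cpq)$. We do the Gaussian integral over $p$ and then use $\int_0^\infty(e^{-aq^2}-e^{-a'q^2})\,dq/q^2=\sqrt{\pi a'}-\sqrt{\pi a}$. The result is
\begin{equation}
\|Rq^{-1}\|^2\le\int_0^\infty\!\!\int_0^\infty dt\,dt'\,\frac{4\,\omega(t)\,\omega(t')}{A(r_++r_-)} .
\end{equation}
Let $v=[1-(t-t')^2/(u+2)^2]^{-1}$, and define $v_0\ge v$ in the same way with $u+u_0$ in place of $u+2$. With $c=\beta(u+2)$,
\begin{equation}
\frac1{r_++r_-}=\frac{\sqrt{r_+^2v^2+c^2v}-r_+v}{c^2}\le\frac1{r_0+r_+}\Big[1+\frac{c^2(v-1)}{2r_0(r_0+r_+)}\Big].
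\end{equation}
The inequality holds because the middle expression is concave in $v$ at fixed $u$, and so lies below its tangent at $v=1$. Now use $(u+2)^2(v-1)\le(u+u_0)^2(v_0-1)$, the bound $r_0\ge\sqrt{1-\nu}\,A$, and Eq.~(\ref{rr}). Since $\beta^2/(2n\sqrt{1-\nu})\le\vartheta\equiv0.235$, we find
\begin{equation}
\frac1{A(r_++r_-)}\le\frac1n\Big[\frac{1-\vartheta}{(u+u_0)^2}+\frac{\vartheta}{(2t+u_0)(2t'+u_0)}\Big].
\end{equation}
Both terms can be integrated exactly. Put $x_K=u_0z_K$, $x_w=u_0z_w$, and $I(x,y)=[e_2(x)-e_2(y)]/(y-x)$, so that $I(x,x)=(1+x)e_1(x)-1$. Then
\begin{equation}
\begin{aligned}
\|Rq^{-1}\|^2&\le k_1\equiv\big[4(1-\vartheta)S_2+\vartheta S_1^2\big]/n,\\
S_1&=e_1(x_K/2)-\sigma e_1(x_w/2),\\
S_2&=I(x_K,x_K)-2\sigma I(x_K,x_w)+\sigma^2I(x_w,x_w).
\end{aligned}
\end{equation}
The two $R$ terms in Eq.~(\ref{reduced}) therefore add up to at most $U_1\equiv k_1/d+hk_0$.

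\emph{Step 4: bounding the last two terms.} Put $n_0=1+\sqrt\epsilon$ and $z_0=(2z_w-z_\eta)/n_0$, and define
\begin{equation}
U_2=\frac{\chi G(z_0)}{n_0},\qquad U_3=\hat G(\bar p^2),\qquad
\frac1{\bar p^2+p_0^2}=\frac{G(z_0)-G(p_0^2)}{(p_0^2-z_0)\,G(z_0)} .
\end{equation}
We show that $\hat G+\chi Z(2z_w-z_\eta)\le U\equiv U_2+U_3$.

The function $\hat G$ has the form $\langle\hat g|(h_0+p^2)^{-1}|\hat g\rangle$, with $h_0\ge z_K(1-\nu)/\epsilon_1>p_0^2$. Thus
\begin{equation}
\tau(p^2)\equiv\frac1{U-\hat G(p^2)}=\frac1U+\frac1{U^2}\big\langle\hat g\big|\big(h_0-|\hat g\rangle\langle\hat g|/U+p^2\big)^{-1}\big|\hat g\big\rangle .
\end{equation}
Table~\ref{tab1} shows that $U>\hat G(-p_0^2)$, and hence $h_0-|\hat g\rangle\langle\hat g|/U\ge p_0^2$. Consequently $\tau$ is a positive superposition of Gaussians $e^{-sp^2}$ with $s\ge0$, and it is concave as a function of $(p^2+p_0^2)^{-1}$.

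Equation~(\ref{norm}) gives
\begin{equation}
\|Z_t^{1/2}e^{-sp^2}Z_t^{1/2}\|=\|e^{-sp^2/2}Z_te^{-sp^2/2}\|\le(1+n_0t+s)^{-3/2}=\int_pe^{-(1+n_0t+s)p^2}.
\end{equation}
We sum over $s$, integrate over $t$, and apply Jensen's inequality in $(p^2+p_0^2)^{-1}$:
\begin{equation}
\chi\,\|\tau^{1/2}Z(2z_w-z_\eta)\tau^{1/2}\|\le\frac{\chi}{n_0}\int_p\frac{\tau(p^2)e^{-p^2}}{p^2+z_0}\le U_2\,\tau(\bar p^2)=1 .
\end{equation}
This is the required bound.

Equation~(\ref{reduced}) now reads $\hat Q\ge(\lambda_2^{-1}-U_1-U_2-U_3)\|F_2\|^2$. The coefficient is positive in every column of Table~\ref{tab1}, which proves Result~2. The criterion is sufficient but not necessary, so the margins in the table are lower bounds on the extra attraction needed for binding.

\subsection{Arbitrary Compositeness of the $D_{s0}^*(2317)$}

Result~2 does not rely on the form of the bare state in Eq.~(\ref{L}). Reference~\cite{Wu} uses a potential linear in the energy. If such a term, $-\zeta b/G_K^2$, is added to the $DK$ element of $\lambda M$, then $\mathcal L_-$ is still bounded above by the inverse of the right side of Eq.~(\ref{tangent}). The proof is then unchanged.

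We can also allow any number of bare $c\bar s$ states, of any masses above the $D_{s0}^*$, coupled to the flavor antitriplet $\mathbf u=(\sqrt3,1)^{\rm T}/2$. In that case $L(b)=\lambda'M+c(b)\,\mathbf u\mathbf u^{\rm T}$, where $\lambda'>0$ and $c(b)\ge0$ decreases with $b$. We require the two-body ground state to have the physical mass, which implies $\lambda'\le\lambda$. We keep the ratio $1:0.5:0.1$ among the contact terms, so that $\lambda_2=\lambda'$ and $\lambda_3=\lambda'/5$.

Replacing $L(b)$ by $L(0)$ can only add attraction. The matrix $N=L(0)^{-1}$ has $N_{22}<0$, and eliminating the $\eta$ channel gives $\mathcal L_-^{-1}=N_{11}+N_{12}^2(\Gamma_--N_{22})^{-1}$. This is convex in $\Gamma_-$. Its tangent at $\Gamma_-=\gamma G_\eta$ yields Eq.~(\ref{tangent}), with $\zeta=0$ and with $\rho$ replaced by $\rho'=\gamma(F_\eta/F)^2$ at the two-body pole. Projecting the pole equation on the eigenvector $(1,-\sqrt3)$ of $L(0)$, whose eigenvalue is $-\lambda'$, gives
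\begin{equation}
\rho'=\frac\gamma3\Big(\frac{1+\lambda'G_K}{1+\lambda'\gamma G_\eta}\Big)^2 .
\end{equation}
Since $\gamma G_\eta<G_K<1/\lambda'$, $\rho'$ increases with $\lambda'$ while $\rho'/\lambda'$ decreases. The ratio $\kappa=\rho'/\rho$ therefore satisfies $\lambda'/\lambda\le\kappa\le1$. The new form is then at least $\hat Q(\sqrt\kappa F_1,F_2/\sqrt\kappa)$, evaluated with the $\zeta=0$ parameters of Table~\ref{tab1}, and this is nonnegative. In this family there is thus no $0^{--}$ bound state for \emph{any} compositeness, at all three cutoffs.

\section{The $0^{-+}$ State and Its Exotic $1^{-+}$ Partner}

For $C=+1$ the kaon and $\eta$ forces are both attractive.

\medskip\noindent\textbf{Result 3.} \emph{At $\Lambda=1$~GeV, sets I and II both have a $0^{-+}$ state below the $\bar D_sD_{s0}^*$ threshold. For set I it is bound by more than $3$~MeV.}
\medskip

We exhibit amplitudes with $Q_+<0$. Let $\alpha^2=B/\epsilon$ and $a=t_0-(1+\beta^2)/2$, with $t_0$ given in Table~\ref{tab2}. For $x_2,x_3\ge0$, take
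\begin{equation}
F_1=\frac{e^{-aq^2}}{q^2+\alpha^2},\qquad F_2=x_2e^{-ap^2},\qquad F_3=x_3e^{-(t_0-5/8)k^2}.
\end{equation}
The case $B=0$ is understood as the limit $B\to0^+$.

\emph{The $F_1$ terms.} Write $2\lambda+3\lambda^2\Gamma_+=\mathcal L_0+W$, with $W=\rho Z(z')/G_K^2$. Then $\mathcal L_0\le1/G_K$, and Eq.~(\ref{order}) gives $0\le\mathcal L_0^{-1/2}W\mathcal L_0^{-1/2}\le1-2\lambda G_K$. It follows that
\begin{equation}
(\mathcal L_0+W)^{-1}\le\mathcal L_0^{-1}-\frac{\mathcal L_0^{-1}W\mathcal L_0^{-1}}{2-2\lambda G_K}.
\end{equation}
Both $F_1$ and the kernel of $W$ are positive, so we may replace $\mathcal L_0^{-1}$ by $G_K$ in the expectation value of the last term. Using $\sinh x\ge x$ and Jensen's inequality in $t$, we find that this term lowers $Q_+$ by at least
\begin{equation}
W_\eta=\frac{\rho\,e_1(z't_0)}{2-2\lambda G_K}\;G\Big(\frac{\alpha^2}{z'e_1(z't_0)}\Big)^2 .
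\end{equation}

For the other $F_1$ terms we use $G(z)-G(z+x)\le[1/(|G'(z)|x)+1/G(z)]^{-1}$, which is Jensen's inequality in $(k^2+z)^{-1}$. Put $X=q^2+\alpha^2$ and $X_0=G_K/(\epsilon|G_K'|)$. Since $\rho G_\eta<G_K$, we get $\mathcal L_0^{-1}-G_K\le\rho\gamma\epsilon|G_\eta'|X$, and hence
\begin{equation}
\zeta\epsilon X+\mathcal L_0^{-1}-G(z+\epsilon q^2)\le\epsilon|G_K'|\Big(\frac X{P_K}-\frac{X^2}{X+X_0}\Big).
\end{equation}
The expectation value of the right side in $F_1$ is
\begin{equation}
K=\frac{\epsilon|G_K'|}{\sqrt{2a}}\Big[\frac{G(2a\alpha^2)}{P_K}-G\big(2a(\alpha^2+X_0)\big)\Big].
\end{equation}

\emph{The $F_2$ and $F_3$ terms.} We use the convexity of $G$ in the $\bar D_sK$ loop and drop the $\bar D_sD$ loop. The diagonal terms are then at most $x_2^2Q_2$ and $x_3^2Q_3$, where
\begin{equation}
Q_2=(2a)^{-3/2}\big[\lambda_2^{-1}-G(z+3\epsilon/4a)\big],\qquad Q_3=(2t_0-5/4)^{-3/2}/\lambda_3 .
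\end{equation}
With $s=t+t_0$ and $v_t=(s-c_t^2/s)^{-1/2}$, a Gaussian integration gives
\begin{equation}
Z(z)F_2=x_2\int_0^\infty dt\,e^{-zt}s^{-3/2}e^{-(v_t^{-2}-a)q^2}.
\end{equation}
The functions $g_{1,2}^\dagger(T+z)^{-1}g_3F_3$ have the same form, with $x_3$ in place of $x_2$ and with the exponent $v_t^{-2}-a$ replaced by $s-\epsilon/2-(\beta t+t_0-0.355)^2/s$. The new exponent is smaller, because for both values of $t_0$
\begin{equation}
(t_0-1.145)(1.58t+t_0+0.435)\ge(t_0-1)(t+t_0).
\end{equation}
Lower bounds on the $F_2$ overlaps therefore also hold for $F_3$.

Define $f_0=\int_0^\infty e^{-zt}s^{-3/2}dt=G(zt_0)/\sqrt{t_0}$. Jensen's inequality in $c_t^2/s^2$ gives
\begin{equation}
\int_0^\infty dt\,e^{-zt}s^{-3/2}v_t\ge f_1\equiv\frac{e_2}{t_0}\Big[1-\beta^2\Big(1-2\theta\frac{e_3}{e_2}+\theta^2\frac{e_4}{e_2}\Big)\Big]^{-1/2},
\end{equation}
where $e_n=e_n(zt_0)$ and $\theta=1-1/t_0$. At fixed $t$, the overlap with $F_1$ is $v_tG(\alpha^2/v_t^2)$ and the overlap with $e^{-aq^2}$ is $v_t^3$. Both are increasing and convex in $v_t$. For the first, this follows from $G(y^2)=\int_0^\infty re^{-r^2/4-yr}dr$. After the $t$ integration, the two overlaps are thus at least
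\begin{equation}
f=f_1\,G(\alpha^2f_0^2/f_1^2),\qquad Q_{23}=f_1^3/f_0^2 .
\end{equation}

Collecting all terms, we have
\begin{equation}
Q_+\le K-W_\eta+x_2^2Q_2+x_3^2Q_3-2x_2x_3Q_{23}-2(x_2+x_3)f .
\end{equation}
The minimum lies at positive $x_2$ and $x_3$, and equals $K-W_\eta-W_K$ with
\begin{equation}
W_K=f^2\,\frac{Q_2+Q_3+2Q_{23}}{Q_2Q_3-Q_{23}^2}.
\end{equation}
Table~\ref{tab2} shows that $W_K+W_\eta>K$ for both sets, which proves Result~3.

\begin{table}[t]
\centering
\caption{Variational bounds at $\Lambda=1$~GeV. A state bound by more than $B$ (in MeV) exists when $W_K+W_\eta>K$. The last row is the single-channel truncation, with $B$ measured from its own two-body threshold.}
\label{tab2}
\begin{tabular}{c|cc|cccc|ccc}
\hline\hline
 & $B$ & $t_0$ & $f_0$ & $f_1$ & $Q_2$ & $Q_3$ & $W_K$ & $W_\eta$ & $K$\\
\hline
Set I & 3 & 2.5 & 0.6317 & 0.3317 & 0.4007 & 2.344 & 0.675 & 0.408 & 1.044\\
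Set II & 0 & 4 & 0.4351 & 0.1789 & 0.1236 & 0.867 & 1.267 & 0.655 & 1.718\\
Truncated & 0 & 4 & 0.5896 & 0.2254 & 0.1174 & 0.867 & 2.119 & 0 & 2.057\\
\hline\hline
\end{tabular}
\end{table}

The last row of Table~\ref{tab2} is a check on the regulator. Reference~\cite{Wu} converts its contact terms to local Gaussians for the three-body calculation, whereas we keep them separable. To mimic its single-channel truncation, we remove the $\eta$ channel and the bare state and keep $C_a=-2.06$~fm$^2$. The $DK$ pair is then bound by 16.5~MeV ($z_K=0.02586$), close to the 14~MeV quoted there, and the three-body system is bound as well. The separable regulator alone therefore does not remove the $X(4310)$. The state is lost when the truncation is lifted.

\subsection{Heavy Quark Spin Partners}

The attractive sector is the one in which $\psi_\eta$ is even under $\Pi$. For two pseudoscalar heavy mesons this forces $C=+1$. It no longer does so when one of them is a vector.

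The WT interaction is independent of the heavy-meson spin and conserves it. We take the weak $\bar D_sD$ term to be spin independent too. In the heavy quark limit, the three channels
\begin{equation}
\bar D_sD^*K,\qquad D_s^*\bar D\bar K,\qquad D_s^*\bar D_s\eta
\end{equation}
then obey Eq.~(\ref{sch}), with $C$ replaced by the eigenvalue of $\Pi$ on $\psi_\eta$. Result~3 gives a bound state with $J^P=1^-$. The charge conjugates of these channels form a separate block with the same spectrum. The even and odd combinations of the two bound states are degenerate and have
\begin{equation}
J^{PC}=1^{-+}\quad\text{and}\quad1^{--}.
\end{equation}
The first is exotic. It lies below the nearly coincident $\bar D_sD_{s1}(2460)$ and $\bar D_s^*D_{s0}^*$ thresholds, at 4428 and 4430~MeV.

For set I, the binding survives the unequal hyperfine splittings $m_{D^*}-m_D=141.4$~MeV and $m_{D_s^*}-m_{D_s}=143.85$~MeV. With the kinetic terms unchanged, they add an operator lying between these two numbers. The continuum then starts at or above 4427.55~MeV, while
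\begin{equation}
M(1^{-+})=M(1^{--})<(4286.15-3+143.85)~{\rm MeV}=4427.0~{\rm MeV}.
\end{equation}
For two vector mesons of total spin $S$, the attractive sector has $C=(-1)^S$. The same argument gives $0^{-+}$, $1^{--}$, and $2^{-+}$ bound states below 4571~MeV for set~I.

Molecules with $J^{PC}=1^{-\pm}$ in these channels have been considered before as two-body states, in meson-exchange models~\cite{Shen} and with QCD sum rules~\cite{SR}. Here their binding follows from the same couplings that leave the $0^{--}$ channel unbound.

\section{Summary and Outlook}

The $DK$--$D_s\eta$ coupling that helps to form the $D_{s0}^*(2317)$ also produces a $C$-dependent force in the $\bar D_sDK$ system. We derived this force exactly in a three-channel contact model and showed that its sign decides whether the system binds. With the couplings used to predict the $X(4310)$, there is no $0^{--}$ bound state at cutoffs of 1, 1.5, or 2~GeV. At 1~GeV there is a $0^{-+}$ bound state, and its spin partners include an exotic $1^{-+}$ molecule below 4428~MeV.

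These are statements about the Hamiltonian of Eq.~(\ref{sch}), and they have limits. We have not settled the softer cutoff of 0.5~GeV, treated local potentials, or excluded a $0^{--}$ virtual state or resonance. The binding energies in the attractive sector are bounded only from below. As in Ref.~\cite{Wu}, we omitted the $D\bar D\pi$ and $D\bar D\eta$ channels and any force between the spectator and the bare core. A short-range three-body term could also shift the poles. For example, Ref.~\cite{Fu} finds a bound $0^{-+}$ state without such a term, but at most a virtual state once the term is fitted to the $X(4274)$ peak.

For experiment, our results favor a search for $J^{PC}=1^{-+}$ just below 4.43~GeV over one for $0^{--}$ near 4.31~GeV. The $1^{-+}$ state can decay to $J/\psi\phi$, $\chi_{c1}\eta$, and $D_s\bar D_s^*$. Reference~\cite{Fu} notes a dip near these thresholds in the $J/\psi\phi$ spectrum of $B^+\to J/\psi\phi K^+$. An amplitude analysis of this region that includes a $1^{-+}$ wave would test the prediction.

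\begin{thebibliography}{99}

\bibitem{KL}
E.~E. Kolomeitsev and M.~F.~M. Lutz, {\em Phys. Lett. B} 582, 39 (2004).

\bibitem{Guo06}
F.-K. Guo, P.-N. Shen, H.-C. Chiang, R.-G. Ping, and B.-S. Zou, {\em Phys. Lett. B} 641, 278 (2006).

\bibitem{Review}
M.-Z. Liu, Y.-W. Pan, Z.-W. Liu, T.-W. Wu, J.-X. Lu, and L.-S. Geng, {\em Phys. Rept.} 1108, 1 (2025).

\bibitem{Wu}
T.-W. Wu, M.-Z. Liu, and L.-S. Geng, {\em Phys. Rev. Lett.} 135, 031902 (2025), arXiv:2501.11358, and its Supplemental Material.

\bibitem{Geng}
L.-S. Geng, M.-Z. Liu, and J.-M. Xie, Strangeness is the key: from $\bar KN$ to $\bar D_sDK$, arXiv:2602.17190 (2026).

\bibitem{Pan}
Y.-W. Pan, M.-Z. Liu, and L.-S. Geng, Probing the three-body force in hadronic systems with specific charge parity, arXiv:2512.01468 (2025).

\bibitem{Fu}
H.-L. Fu, X.~Zhang, F.-K. Guo, C.~Hanhart, U.-G. Mei{\ss}ner, and M.-J. Yan, Threshold cusp effects to measure masses of radiatively decaying hadrons: The $B_{s0}^*$ mass from the $\Upsilon\phi$ spectrum, arXiv:2606.16976 (2026).

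\bibitem{Asokan}
A.~Asokan, F.-K. Guo, and C.~Hanhart, A study of the $D^*DK$ system, arXiv:2612.39445 (2026).

\bibitem{Shen}
L.-L. Shen, X.-L. Chen, Z.-G. Luo, P.-Z. Huang, S.-L. Zhu, P.-F. Yu, and X.~Liu, {\em Eur. Phys. J. C} 70, 183 (2010).

\bibitem{KR}
M.~Karliner and J.~L. Rosner, {\em Nucl. Phys. A} 954, 365 (2016).

\bibitem{Close}
F.~Close, C.~Downum, and C.~E. Thomas, {\em Phys. Rev. D} 81, 074033 (2010).

\bibitem{SS}
M.~S\'anchez S\'anchez, L.-S. Geng, J.-X. Lu, T.~Hyodo, and M.~P. Valderrama, {\em Phys. Rev. D} 98, 054001 (2018).

\bibitem{BS}
M.~Sh. Birman, {\em Mat. Sb.} 55, 125 (1961); J.~Schwinger, {\em Proc. Natl. Acad. Sci. USA} 47, 122 (1961).

\bibitem{Faddeev}
L.~D. Faddeev, {\em Sov. Phys. JETP} 12, 1014 (1961).

\bibitem{SR}
Tetraquark molecular states in the $D_s\bar D_{s1}$ and $D_s^*\bar D_{s0}^*$ mass spectrum, arXiv:2106.12400 (2021).

\end{thebibliography}
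\end{document}
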